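\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cw}{\circledast}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbf V}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\Pri}{\mathrm{Pr}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Ord}{\mathbf{Ord}}
\newcommand{\Gap}{\mathbf{Gap}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\gJ}{\mathrel{\mathcal J}}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\gH}{\mathrel{\mathcal H}}
\newcommand{\leJ}{\le_{\mathcal J}}
\newcommand{\geJ}{\ge_{\mathcal J}}
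\newcommand{\leR}{\le_{\mathcal R}}
\newcommand{\os}{{\omega^*}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\tl}{\mathrm{tl}}
\newcommand{\lft}{\mathrm{lft}}
\newcommand{\rgt}{\mathrm{rgt}}

\title{A prime decomposition theorem for countable words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Krohn--Rhodes theorem for words indexed by countable linear orderings. It classifies all extensions of first-order logic by quantifiers that evaluate, in a finite $\cw$-monoid, the product of a definable family of coloured intervals. The primes are the finite simple groups, four monoids that detect finiteness, well-foundedness, reverse well-foundedness and gaps, and a three-parameter family of monoids that detect coloured perfect sets. Every regular language has a finite, computable set of primes. It is definable with given quantifiers exactly when each of its primes occurs in one of them. Hence the logics correspond to the downward closed sets of primes, and definability is decidable for every finite set of quantifiers. The five logics characterized by Colcombet and Sreejith are five points of this lattice, which has continuum many elements between the largest of them and monadic second-order logic.
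\end{abstract}

\section{Introduction and contributions}

This paper is about regular languages of countable words, that is, sets of labelled countable linear orderings that are definable in monadic second-order logic ($\MSO$). Carton, Colcombet and Puppis~\cite{CCP18} showed that they are the languages recognized by finite $\cw$-monoids.

Over finite words, the logics between first-order logic ($\FO$) and $\MSO$ are governed by the theorem of Krohn and Rhodes~\cite{KR65}. Whatever monoid quantifiers are added to $\FO$, the resulting expressive power depends only on the simple groups that divide these monoids~\cite{BIS90,STT95,EL03}. The characterization of $\FO$ by aperiodicity is the case where there is no such group.

Over countable words, Colcombet and Sreejith characterized five logics, first by algebraic identities~\cite{CS15} and then by regular expressions~\cite{CS25}. These are $\FO$ and its extensions by quantifiers over finite sets, over cuts, over both, and over scattered sets. Their identities show that groups are no longer the only source of expressive power. This leaves the general question: what are all the sources, and which of them can simulate which?

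We answer this question for \emph{monoid quantifiers}. Such a quantifier takes a definable family of disjoint intervals, coloured by elements of a finite $\cw$-monoid, and returns the product of the colours. We write $\FO[\V]$ for $\FO$ with the quantifiers of all monoids in a class $\V$. Over finite words every interval is represented by its first position, and one recovers the classical notion.

\begin{example}
Each of the following properties of an ordering gives a monoid quantifier: being finite, being finite of even size, being well-ordered, being reverse well-ordered, having no gap, being scattered. Some of them simulate others. For instance, a non-empty ordering is well-ordered if and only if it has no gap, it has a minimum, and every non-maximal point has a successor. Our theorem settles all such comparisons. It shows that:
\begin{itemize}
\item gaps cannot be detected using all the other quantifiers of this list together;
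\item finiteness cannot be defined using scatteredness;
\item no finite set of monoid quantifiers yields $\MSO$, even when added to all the monoid quantifiers definable in the five logics above.
\end{itemize}
\end{example}

The \emph{primes} are the following finite $\cw$-monoids, defined in Section~\ref{sec:primes}:
\[
\Fin,\quad \Ord,\quad \Ord^*,\quad \Gap,\qquad \widehat G\ \ (G\text{ a finite simple group}),\qquad \Perf_{l,r,p}\ \ (l,r,p\ge0).
\]
They are partially ordered by $\Fin<\Ord<\Gap$, $\Fin<\Ord^*<\Gap$, $\Fin<\widehat G$, and $\widehat G\le\widehat H$ when $G$ divides $H$. Each $\Perf_{l,r,p}$ is incomparable with every other prime.

To a finite $\cw$-monoid $M$ we attach a finite, downward closed set of primes $\Pri(M)$, which is read off its operation tables. For a class $\V$, let $\Pri(\V)$ be the union of the $\Pri(M)$ with $M\in\V$. Let $\langle\V\rangle$ be the class generated from the two-element monoid $U_1$ by division, finite products, and \emph{extensions} by members of $\V\cup\{U_1\}$. Extensions are defined in Section~\ref{sec:ext} and play the role of the wreath product.

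\begin{theorem}[main theorem]\label{thm:main}
Let $\V$ be any class of finite $\cw$-monoids, and let $L$ be a regular language of countable words with syntactic $\cw$-monoid $M$. The following are equivalent:
\begin{enumerate}
\item $L$ is definable in $\FO[\V]$;
\item $M\in\langle\V\rangle$;
\item $\Pri(M)\subseteq\Pri(\V)$;
\item $L$ is definable in $\FO[\Pri(\V)]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item \emph{(Prime decomposition.)} Every finite $\cw$-monoid $M$ belongs to $\langle\Pri(M)\rangle$. A prime that belongs to $\langle\V\rangle$ belongs to $\langle M\rangle$ for a single $M\in\V$.
\item \emph{(Classification.)} The map $\Pi\mapsto\FO[\Pi]$ is an isomorphism from the lattice of downward closed sets of primes onto the logics $\FO[\V]$ ordered by expressive power. It preserves intersections.
\item \emph{(Decidability.)} Given a regular language $L$ and a finite set $\V$, one can decide whether $L$ is definable in $\FO[\V]$.
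\item The logics of \cite{CS15,CS25} and $\MSO$ are the $\FO[\Pi]$ for the following sets $\Pi$.
\begin{center}
\begin{tabular}{ll}
$\FO$ & no prime\\
$\FO[\exists^{\mathsf{finite}}]$ & $\Fin$ and all $\widehat G$\\
$\FO[\exists^{\mathsf{cut}}]$ & $\Fin,\Ord,\Ord^*,\Gap$\\
$\FO[\exists^{\mathsf{finite}},\exists^{\mathsf{cut}}]$ & $\Fin,\Ord,\Ord^*,\Gap$ and all $\widehat G$\\
$\FO[\exists^{\mathsf{scattered}}]$ & $\Fin,\Ord,\Ord^*,\Gap$, all $\widehat G$, and $\Perf_{0,0,0}$\\
$\MSO$ & all primes
\end{tabular}
\end{center}
\end{enumerate}
\end{corollary}

For example, exactly six of these logics lie between $\FO$ and $\FO[\exists^{\mathsf{cut}}]$, both included. The common part of $\FO[\exists^{\mathsf{cut}}]$ and weak $\MSO$ is $\FO[\Fin]$. The logics between $\FO[\exists^{\mathsf{scattered}}]$ and $\MSO$ form a copy of the powerset of $\mathbb N$.

The proof has three new ingredients. The first is the notion of a \emph{critical family}, a minimal reason for a shuffle to leave a $\mathcal J$-class; it produces the primes $\Perf_{l,r,p}$. The second is a proof that extensions create no primes. The third is a definable condensation after which a word leaves a $\mathcal J$-class only for a first-order reason or for a reason detected by a single prime.

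\subsection*{Related work}
The closest results on decompositions are due to Adsul, Sarkar and Sreejith. They defined the block product of $\cw$-monoids and decomposed $\FO$ into copies of $U_1$~\cite{ASS19}. They later decomposed an extension of $\FO$ by infinitary quantifiers~\cite{ASS21}, which is contained in both $\FO[\exists^{\mathsf{cut}}]$ and weak $\MSO$. Their product produces outputs at positions only, and they prove that $\FO[\exists^{\mathsf{cut}}]$ has no finite basis for it. Our extensions also allow outputs at the cuts where definable intervals begin, and with this change $\Gap$ alone generates $\FO[\exists^{\mathsf{cut}}]$. We do not give a basis for the position-wise product.

The characterization of $\FO$ over scattered words is due to B\`es and Carton~\cite{BC11}. From \cite{CS15,CS25} we borrow the structure of $\mathcal J$-classes, the plan of an induction along the $\mathcal J$-order, and the description of $\omega$-limits used in Lemma~\ref{lem:limit}. The monoids $\Gap$ and $\Perf_{0,0,1}$ appear as examples in~\cite{CS25}.

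\subsection*{Structure of the document}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:primes} introduces the primes. Section~\ref{sec:ext} proves the implications $1\Rightarrow2\Rightarrow3$ of Theorem~\ref{thm:main}, and Section~\ref{sec:back} proves $3\Rightarrow4\Rightarrow1$. Section~\ref{sec:cor} derives Corollary~\ref{cor:main}.

\section{Preliminaries: words, algebra and logic}\label{sec:prelim}

\subsection{Countable words}
A \emph{word} is a countable linear ordering labelled by a finite alphabet $\Sigma$. The set of words is $\Sigma^\cw$, and $\varepsilon$ is the empty word. We identify an interval of a word with the factor it carries. A \emph{cut} of $w$ is a partition of $w$ into a prefix $u$ and a suffix $v$. It is \emph{proper} if both are non-empty. It is a \emph{gap} if moreover $u$ has no last position and $v$ has no first position. A \emph{run} is a class of the equivalence ``there are finitely many positions between $x$ and $y$''.

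A \emph{dense factorization} in $w$ is a family $(u_q)_{q\in\Q}$ of disjoint non-empty intervals, ordered like their indices, whose union is an interval. Each $u_q$ is then a union of runs. Given a finite colouring of intervals, the factorization is \emph{homogeneous} if every colour that occurs does so for a dense set of indices. Every dense factorization is homogeneous on some open interval of $\Q$: take one with the fewest colours. For a finite non-empty set $W$ of words, $W^\eta$ is the product over $\Q$ of words of $W$ in which each of them occurs densely. It is unique up to isomorphism.

The next principle goes back to Shelah~\cite{She75}; see also~\cite{CCP18}.

\begin{lemma}\label{lem:ind}
Fix a finite colouring of the intervals of a word. Let $\mathcal C$ be a set of non-empty intervals that contains the singletons. Suppose that $\mathcal C$ is closed under unions of two consecutive intervals, of $\omega$- and $\os$-sequences of consecutive intervals, and of homogeneous dense factorizations. Then $\mathcal C$ contains all non-empty intervals.
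\end{lemma}
\begin{proof}
Put $x\sim y$ if all non-empty subintervals of the closed interval between $x$ and $y$ are in $\mathcal C$. This is an equivalence with convex classes, and all non-empty subintervals of a class are in $\mathcal C$. Hence no two classes are consecutive. If there are at least two classes, then some interval of classes is a homogeneous dense factorization. Every subinterval of its union consists of at most two pieces of classes and one homogeneous dense factorization. So these classes coincide, a contradiction.
\end{proof}

\subsection{$\cw$-monoids}
A \emph{$\cw$-monoid} is a set $M$ with a product $\pi\colon M^\cw\to M$ such that $\pi(a)=a$ and $\pi(\prod_i u_i)=\pi(\prod_i\pi(u_i))$. From now on, \emph{monoid} means finite $\cw$-monoid. We call $\pi(u)$ the \emph{value} of $u$, and write $1$, $ab$, $a^\omega$, $a^\os$, $D^\eta$ for the values of the corresponding words. These operations determine $\pi$. A regular language has a computable syntactic monoid, which divides (is a quotient of a submonoid of) every monoid recognizing it~\cite{CCP18}. In $U_1=\{1,0\}$, a word has value $0$ if and only if it contains $0$.

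We use the identities $(ab)^\omega=a(ba)^\omega$ and $(a^k)^\omega=a^\omega$, their duals, $(D\cup\{1\})^\eta=D^\eta$, and
\begin{equation}\label{eq:sh}
d=dd=dcd=d^\omega=d^\os=(D'\cup D'')^\eta ,
\end{equation}
where $d=D^\eta$, $c\in D$, $D'\subseteq D$ and $\emptyset\ne D''\subseteq\{adb\mid a,b\in D\cup\{1\}\}$~\cite{CCP18}. An idempotent $e$ is \emph{gap insensitive} if $e^\omega e^\os=e$, and \emph{scattered} if $e=e^\omega=e^\os$. Every $D^\eta$ is a scattered idempotent.

Green's relations are those of the binary product. Fact (G1) below is classical~\cite{Pin86}, and (G2)--(G4) are proved in \cite[Section~4]{CS25}. Here $J$ is a $\mathcal J$-class, and $e,f$ denote idempotents of $J$.
\begin{description}
\item[(G1)] If $a\leR b$ and $a\gJ b$, then $a\gR b$, and dually. If $ab,b,bc\in J$, then $abc\in J$. If $eze\in J$, then $eze\gH e$. If $a,b,ab\in J$, then $J$ contains an idempotent. Every $\mathcal R$-class of $J$ meets every $\mathcal L$-class of $J$.
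\item[(G2)] $e^\omega\gL f^\omega$ and $e^\os\gR f^\os$.
\item[(G3)] If $e^\omega\in J$, then the $\mathcal H$-classes of $J$ are singletons and $J$ contains an idempotent $g=g^\omega$. The dual statement holds for $e^\os$.
\item[(G4)] If $e^\omega e^\os\in J$, then all idempotents of $J$ are gap insensitive, and $e^\os e^\omega$ is the unique scattered idempotent of $J$.
\end{description}

\subsection{Monoid quantifiers}
A \emph{block family} in a word is a set of pairwise disjoint non-empty intervals, called \emph{blocks}, each coloured by an element of a finite set $\Gamma$. The blocks need not cover the word. Their colours, read in order, form the \emph{block word}. Formulae $(\varphi_a(x,y))_{a\in\Gamma}$, possibly with parameters, \emph{define} the family if $\varphi_a(x,y)$ holds exactly when $x$ and $y$ lie in a common block of colour $a$. The fact that given formulae define some block family is first-order expressible from them.

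\begin{definition}
The logic $\FO[\V]$ extends $\FO$ by the formulae $\mathsf Q_{M,m}\,xy\,(\varphi_a)_{a\in M}$, for $M\in\V$ and $m\in M$. Such a formula holds if the $\varphi_a$ define a block family whose block word has value $m$.
\end{definition}

\begin{lemma}\label{lem:comp}
If a block family and a language $L\subseteq\Gamma^\cw$ are definable in $\FO[\V]$, then so is the property ``the block word is in $L$''.
\end{lemma}
\begin{proof}
Translate the sentence for $L$ by induction, representing a block by any of its positions. For a monoid quantifier, check in $\FO$ that its arguments define a family of intervals of blocks, and replace each of these intervals by the convex hull of its union.
\end{proof}

Using singleton blocks, we can in particular relabel positions and relativize to definable intervals. We say that a logic \emph{evaluates} $M$ if it defines $\pi^{-1}(m)\subseteq M^\cw$ for all $m\in M$. By Lemma~\ref{lem:comp}, it can then express the quantifiers of $M$ and define every language that $M$ recognizes.

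\section{The primes}\label{sec:primes}

\subsection{The prime monoids}
Each prime has a unit $1$, which is erased before evaluating a word, and an element $0$, which is the value of every word containing it. We describe the product of non-empty words without $0$ and $1$.
\begin{itemize}
\item For a finite group $G$, let $\widehat G=\{1\}\uplus G\uplus\{0\}$. Finite words are evaluated in $G$, and infinite words have value $0$. For the trivial group this gives $\Fin$.
\item In $\Ord=\{1,e,0\}$, a word has value $e$ if it is well-ordered, and $0$ otherwise. Its mirror image is $\Ord^*$.
\item $\Gap$ is the six-element quotient of $\{a\}^\cw$ that sends $\varepsilon$ to $1$, sends words with a gap to $0$, and records for every other word whether it has a first and whether it has a last position.
\end{itemize}

For $\Perf_{l,r,p}$, take disjoint sets $I_L,I_R,I_P$ of sizes $l,r,p$, whose elements are the \emph{left}, \emph{right} and \emph{point colours}. The elements of the monoid are $1$, $0$, the point colours, and the pairs in $(I_L\cup\{*\})\times(I_R\cup\{*\})$. Let $\mathrm{first}(u)=i$ if $u$ begins with a pair $(i,j)$, and $\mathrm{first}(u)=*$ otherwise. Define $\mathrm{last}(u)$ dually. A dense factorization $(u_q)$ is \emph{perfect} if each of the following conditions holds for a dense set of $q$:
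\[
\mathrm{first}(u_q)=i\quad(i\in I_L),\qquad \mathrm{last}(u_q)=j\quad(j\in I_R),\qquad u_q\text{ is the single letter }k\quad(k\in I_P).
\]
A single letter is its own value. A longer word $u$ has value $0$ if there is a perfect factorization in it, and $(\mathrm{first}(u),\mathrm{last}(u))$ otherwise. Thus $\Perf_{0,0,0}$ tests whether a word is scattered.

This product is associative. Indeed, let $w=\prod_i v_i$, where no $v_i$ has value $0$ or $1$. A perfect factorization in $\prod_i\pi(v_i)$ clearly gives one in $w$. Conversely, let $(u_q)$ be perfect in $w$. If some $v_i$ met some $u_q$ without being contained in it, then $v_i$ would contain the $u_{q'}$ for an open interval of indices, and would have value $0$. So each $u_q$ is a product of factors $v_i$, and we get a perfect factorization in $\prod_i\pi(v_i)$. Finally, replacing factors by their values preserves $\mathrm{first}$, $\mathrm{last}$, and being a single point colour.

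\subsection{The primes of a monoid}
Let $e$ be a scattered idempotent of $M$, and let $T_e=\{a\in M\mid eae=e\}$. A set $K\subseteq T_e$ is \emph{harmless} (for $e$) if $(K\cup\{e\})^\eta=e$. Put
\[
\overline K=K\cup\{1\}\cup\{aeb\mid a,b\in K\cup\{1\}\}\subseteq T_e .
\]

\begin{lemma}\label{lem:harmless}
Let $K\subseteq T_e$ and $z=(K\cup\{e\})^\eta$.
\begin{enumerate}
\item $K$ is harmless if and only if $z\gJ e$, if and only if $eze=e$.
\item If $K$ is harmless, so is every subset of $\overline K$.
\item If $a\in T_e$ and $a\gJ e$, then $a=aea$. If a harmless set $K$ contains such an element, then $K^\eta=e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $z\leJ e$ is a scattered idempotent, so (G4) gives item 1. Item 2 is \eqref{eq:sh} for $D=K\cup\{e\}$. In item 3, the elements $ae,e,ea$ are $\mathcal J$-equivalent. So $aea\gH a$ by (G1), and $aea=a$ by (G3). Now apply \eqref{eq:sh} with $D'=K$ and $D''=\{aea\}$.
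\end{proof}

A \emph{family} at $e$ is a finite family $(a_i)_{i\in I}$ of elements of $T_e$, with a partition $I=I_L\uplus I_R\uplus I_P$, such that $a_i=a_ie$ for $i\in I_L$ and $a_i=ea_i$ for $i\in I_R$. We speak of its left, right and point members. Its \emph{type} is $(|I_L|,|I_R|,|I_P|)$. Put
\[
K=\{a_j\mid j\in I\},\qquad
K_i=\begin{cases}\{a_j\mid j\ne i\}&\text{if }i\in I_L\cup I_R,\\
\{a_j\mid j\ne i\}\cup\{a_ie,\,ea_i\}&\text{if }i\in I_P.\end{cases}
\]
The family is \emph{critical} if $K$ is not harmless but every $K_i$ is.

In a critical family $a_i\notin\overline{K_i}$, by Lemma~\ref{lem:harmless}. In particular, its members are pairwise distinct and different from $1$ and $e$.

Every family that is not harmless can be \emph{pruned} to a critical one. As long as some $K_i$ is not harmless, delete $a_i$; if it was a point member, add $a_ie$ as a left member and $ea_i$ as a right member. The number $|I_L|+|I_R|+3|I_P|$ decreases at each step.

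\begin{definition}\label{def:pr}
The set $\Pri(M)$ contains:
\begin{itemize}
\item $\Fin$ if some idempotent $e$ is not gap insensitive;
\item $\Ord$ (resp.\ $\Ord^*$, $\Gap$) if some such $e$ satisfies $e^\omega\gJ e$ (resp.\ $e^\os\gJ e$, both);
\item $\widehat G$ if the simple group $G$ divides a subgroup of $M$;
\item $\Perf_{l,r,p}$ if there is a critical family of type $(l,r,p)$ at some scattered idempotent.
\end{itemize}
We call the idempotent, the subgroup or the family a \emph{witness} for the prime.
\end{definition}

This set is finite and computable. It is downward closed, because by (G3) the identity of a non-trivial subgroup is not gap insensitive.

\begin{lemma}\label{lem:self}
For every prime $P$, the set $\Pri(P)$ consists of the primes $P'\le P$.
\end{lemma}
\begin{proof}
In $\Fin$, $\Ord$, $\Ord^*$, $\Gap$ and $\widehat G$, the only scattered idempotents are $1$ and $0$. They have no critical family, and the rest is immediate.

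In $\Perf_{l,r,p}$ all idempotents are gap insensitive, and the only other scattered idempotent is $e=(*,*)$. A set of non-zero elements fails to be harmless exactly when it contains every point colour and its pairs mention every left and right colour. In a critical family at $e$, left members have the form $(i,*)$ with $i\in I_L$, and right members have the form $(*,j)$ with $j\in I_R$. Point members are point colours, since a pair $a$ equals $(ae)e(ea)$. So the only candidate has one member for each colour, and it is critical.
\end{proof}

\begin{lemma}\label{lem:div}
If $M$ divides $N$, then $\Pri(M)\subseteq\Pri(N)$. Moreover, $\Pri(M\times N)\subseteq\Pri(M)\cup\Pri(N)$.
\end{lemma}
\begin{proof}
For groups this is classical, so consider the other primes. A witness in a submonoid is a witness in the whole monoid. The image of a witness under a morphism is a witness, unless it becomes gap insensitive or harmless. This cannot happen under both projections of a product.

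It remains to lift a witness at an idempotent $e\in M$ along a surjective morphism $h\colon N\to M$. Choose an idempotent $f$ that is $\mathcal J$-minimal in $h^{-1}(e)$. If $e$ is not gap insensitive, neither is $f$. If $e^\omega\gJ e$, then $e=e^\omega h(y)$ for some $y$. So $f^\omega y\in h^{-1}(e)$, and $f^\omega\gJ f$ by minimality. The case of $\os$ is dual.

Suppose that $e$ is scattered. Then $f^\omega f^\os\gJ f$ by minimality, so by (G4) we may assume that $f$ is scattered. Minimality and (G3) give $h^{-1}(T_e)\subseteq T_f$. Minimality and Lemma~\ref{lem:harmless} show that a subset of $h^{-1}(T_e)$ is harmless if and only if its image is. Choose a preimage of each member of a critical family at $e$. Multiply it by $f$ on the right for a left member, and on the left for a right member. The result is a critical family of the same type.
\end{proof}

\section{From formulae to $\cw$-monoids}\label{sec:ext}

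\subsection{Extensions}
Let $h\colon\Sigma^\cw\to N$ be a surjective morphism with $h^{-1}(1)=\{\varepsilon\}$. Consider maps $\lambda\colon N\times\Sigma\times N\to M$ and $c\colon N\times N\to M$. In a \emph{context} $(s,t)\in N^2$, a word $w$ produces
\begin{itemize}
\item the output $\lambda(s\,h(u),\sigma,h(v)\,t)$ at each position $w=u\sigma v$, and
\item the output $c(s\,h(u),h(v)\,t)$ at each proper cut $w=uv$.
\end{itemize}
We call $(h,\lambda,c)$ a \emph{transducer} if the following conditions hold.
\begin{description}
\item[(T1)] For each word and each context, only countably many outputs differ from $1$.
\item[(T2)] $c(sfz,f^\os t)=1$ whenever $f\ne1$ is an idempotent and $fzf^\os=f$.
\end{description}
Let $\out_{s,t}(w)\in M$ be the product of the outputs in their natural order. Call two words equivalent if they agree on $h$ and on all the maps $\out_{s,t}$.

In a product $\prod_iu_i$ of non-empty words, a proper cut is either a proper cut of some $u_i$ or comes from a proper cut of the index ordering. The outputs at cuts of the second kind, and the contexts of the $u_i$, are determined by the values $h(u_i)$. Hence the equivalence is a congruence, and it has finite index. Its quotient $E$ is called an \emph{extension of $N$ by $M$}. We regard $h$ and $\out_{s,t}$ as maps on $E$. When $c$ is constantly $1$, this is the construction behind the block product of~\cite{ASS19}.

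\subsection{Extensions create no primes}

\begin{proposition}\label{prop:prime}
If $E$ is an extension of $N$ by $M$, then $\Pri(E)\subseteq\Pri(N)\cup\Pri(M)$.
\end{proposition}
\begin{proof}
Consider a witness in $E$, and let $e$ be its idempotent (for a subgroup, its identity). Only $\varepsilon$ has value $1$, so $e\ne1$ and $f=h(e)\ne1$. Call a context $(s,t)$ \emph{stable} if $sf=s$ and $ft=t$. Comparing the outputs of $eze$ and $eee$ gives the following criterion.
\begin{equation}\label{eq:test}
\text{If }z=eze,\ h(z)=f\text{ and }\out_{s,t}(z)=\out_{s,t}(e)\text{ for all stable }(s,t),\text{ then }z=e.
\end{equation}
Given a stable context, we write $o=\out_{s,t}$, $m=o(e)$, $k=c(s,t)$ and $g=mk$. From $ee=e$ we get $mkm=m$. So $g$ is an idempotent and $gm=m$.

\smallskip\noindent\emph{Groups.} Let $H$ be a subgroup with identity $e$, and let $H_0$ be the kernel of $h$ on $H$. For each stable context, $z\mapsto o(z)k$ is a homomorphism from $H_0$ onto a subgroup of $M$. If $o(z)k=g$, then $o(z)=o(ze)=o(z)km=m$. By \eqref{eq:test}, $H_0$ embeds in a product of subgroups of $M$. A simple group that divides $H$ divides $H_0$ or $H/H_0$, and hence a subgroup of $M$ or of $N$.

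\smallskip\noindent\emph{The primes $\Fin,\Ord,\Ord^*,\Gap$.} If $f$ is not gap insensitive, it is a witness in $N$. Assume that it is gap insensitive, and put $z=e^\omega e^\os\ne e$. In a stable context $(s,t)$, each copy of $e$ in $z$ has context $(s,t)$, and the cut between two consecutive copies outputs $k$. The central gap outputs $c(sf^\omega,f^\os t)$, which is $1$ by (T2). Therefore
\[
o(z)=g^\omega g^\os m .
\]
By \eqref{eq:test}, there is a stable context for which $g^\omega g^\os\ne g$.

If $e^\omega\gJ e$, write $e=e^\omega y$. In this factorization the copies of $e$ again have context $(s,t)$. So $g\leR m\leR g^\omega$, and $g^\omega\gJ g$. Dually, $e^\os\gJ e$ implies $g^\os\gJ g$. Thus $g$ is a witness in $M$ for the same prime.

\smallskip\noindent\emph{The primes $\Perf_{l,r,p}$.} Let $(a_i)$ be a critical family at $e$, with sets $K$ and $K_i$. If $h(K)$ is not harmless for $f$, then $(h(a_i))$ is a witness in $N$. Assume that it is harmless.

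Fix a stable context, and let $a\in T_e$. By (T2), $k=1$ and $c(s\,h(a),t)=1$. From $e=e^\omega=e^\os$ we get $m=m^\omega=m^\os$. The same two factorizations, together with $fh(a)f=f$, give
\[
\out_{s,\,h(a)t}(e)=m^\omega=m,\qquad \out_{s\,h(a),\,t}(e)=m^\os=m .
\]
For $a\ne1$, let $\gamma(a)=c(s,h(a)t)\,o(a)$. This is the output of $a$ together with that of the cut before it. The equalities above yield
\[
\gamma(e)=m,\qquad\gamma(ae)=\gamma(a)m,\qquad\gamma(ea)=m\gamma(a).
\]
In particular $m\gamma(a)m=m$. So $(\gamma(a_i))$ is a family at $m$ of the same type, and its sets are $\gamma(K)$ and the $\gamma(K_i)$.

Let $D$ be $K$ or one of the $K_i$, and let $z=(D\cup\{e\})^\eta$. Since $h(D)$ is harmless, each factor of this shuffle has context $(s,t)$. The cut just after a factor outputs $1$, and so does each irrational cut. Hence $o(z)=(\gamma(D)\cup\{m\})^\eta$ and $o(eze)=m\,o(z)\,m$. By \eqref{eq:test} and Lemma~\ref{lem:harmless}, $D$ is harmless if and only if $\gamma(D)$ is harmless for every stable context. Choose a stable context for which $\gamma(K)$ is not harmless. Then $(\gamma(a_i))$ is critical in $M$.
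\end{proof}

Since $\Pri(U_1)=\emptyset$, Lemma~\ref{lem:div} and Proposition~\ref{prop:prime} prove $2\Rightarrow3$ in Theorem~\ref{thm:main}.

\subsection{Translating formulae}
The next statement gives $1\Rightarrow2$. It also shows that $\FO[\V]$ defines only regular languages.

\begin{proposition}
Every language definable in $\FO[\V]$ is recognized by a monoid of $\langle\V\rangle$.
\end{proposition}
\begin{proof}
Let $\mathcal C$ be the class of languages recognized in $\langle\V\rangle$. It is closed under Boolean operations and inverse morphisms. It is also closed under marked concatenation $L\sigma L'$: extend by $U_1$ a monoid that recognizes $L$, $L'$ and $\{\varepsilon\}$, with output $0$ at the positions that witness membership and output $1$ everywhere else.

Encode free variables by marking positions, as usual. Atomic formulae and existential quantification reduce to Boolean operations and marked concatenation. So the formulae whose language is in $\mathcal C$ are closed under the first-order constructs.

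Consider $\mathsf Q_{M,m}\,xy\,(\varphi_a)$, where the languages of the $\varphi_a$ are in $\mathcal C$. Treat the marks of the parameters as part of the alphabet $\Sigma$. Encode a cut by one extra bit on each position. Then ``the $\varphi_a$ define a block family, and a block of colour $a$ begins at the cut'' is first-order in the $\varphi_a$, and so it is in $\mathcal C$. Taking a product of morphisms and restricting it to its image, we obtain a surjective morphism $h\colon\Sigma^\cw\to N\in\langle\V\rangle$ such that:
\begin{itemize}
\item $h^{-1}(1)=\{\varepsilon\}$, and $h(w)$ determines whether $w$ is a valid encoding in which the $\varphi_a$ define a block family;
\item $h(u)$ and $h(v)$ determine whether a block of $uv$ begins at the cut between $u$ and $v$, and its colour;
\item for $x<y$, the truth of $\varphi_a(x,y)$ is determined by the letters at $x$ and $y$ and by the images of the three remaining intervals.
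\end{itemize}
Let $c(h(u),h(v))$ be the colour in the second item, or $1$ if there is no such block. Let $\lambda$ be constantly $1$. The block word of $w$ then has value $c(1,h(w))\,\out_{1,1}(w)$. So it suffices to check that $(h,\lambda,c)$ is a transducer. Condition (T1) holds because there are countably many blocks.

Suppose that (T2) fails, and choose words $S,F,Z,T$ with images $s,f,z,t$. In the word $SFFFZ\cdot F^\os T$, a block of some colour $a$ begins at the displayed cut. It contains a non-empty prefix of $F^\os$, and thus three consecutive copies of $F$. Write $F=F_1\sigma F_2$. Let $x$ and $y$ be this position $\sigma$ in the first and the third of these copies, and let $x'$ be the same position in the middle copy of $FFF$.

Since $fzf^\os=f$, the prefixes before $x$ and before $x'$ both have image $sfh(F_1)$. The intervals $(x,y)$ and $(x',y)$ both have image $h(F_2)fh(F_1)$. So $\varphi_a(x',y)$ holds, although $x'$ lies before the block. This is a contradiction.
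\end{proof}

\section{From $\cw$-monoids to formulae}\label{sec:back}

\subsection{General structure of the translation}
By Lemma~\ref{lem:comp}, the following two statements give $3\Rightarrow4$ and $4\Rightarrow1$.

\begin{lemma}[main lemma]\label{lem:main}
$\FO[\Pri(M)]$ evaluates $M$.
\end{lemma}

\begin{lemma}\label{lem:extract}
$\FO[M]$ evaluates every prime of $\Pri(M)$.
\end{lemma}

Fix a monoid $M$ and a $\mathcal J$-class $J$. A word over $M$ is \emph{light} if its value is strictly $\mathcal J$-above $J$, and \emph{heavy} otherwise. It \emph{falls} if it is heavy and its value is not in $J$. Factors of a light word are light, and a word with a falling factor falls.

A word is \emph{$n$-reduced}, for $n\ge1$, if:
\begin{description}
\item[(R1)] every factor with at least $n$ letters is heavy;
\item[(R2)] no factor has the form $W^\eta$, where $W$ is a set of non-empty light words.
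\end{description}
We first condense an arbitrary word into a reduced one. We then determine when a reduced word falls. Both lemmas follow from this description.

\subsection{Condensing to a reduced word}
In this subsection, $\mathcal F$ is a logic $\FO[\V]$ that defines $\pi^{-1}(b)$ for every $b$ strictly above $J$. So $\mathcal F$ can test whether a definable interval is light, and compute its value if it is.

\begin{lemma}\label{lem:limit}
$\mathcal F$ computes the value of every word whose closed intervals $[x,y]$ are all light.
\end{lemma}
\begin{proof}
Split the word around any position. By symmetry, it suffices to treat a word whose prefixes $(-\infty,y]$ are all light. We may assume that it is non-empty and has no last position, since otherwise it is light.

For an idempotent $f$, let $\Phi_f(x)$ state that:
\begin{itemize}
\item $\pi[x,y)=f$ for some $y>x$;
\item $\pi[x,y)\geJ f$ for all $y>x$;
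\item beyond every position there is an interval $[y,z)$ of value $f$.
\end{itemize}
This is expressible in $\mathcal F$. By Ramsey's theorem it holds for some $x$ and $f$. It remains to show that $\Phi_f(x)$ implies $\pi[x,\infty)=f^\omega$.

Ramsey's theorem gives a cofinal sequence $y_0<y_1<\cdots$, beyond the $y$ of the first condition, such that all $[y_i,y_j)$ have the same idempotent value $g$. Let $s=\pi[x,y_1)$. Then $s=sg$ and $\pi[x,\infty)=sg^\omega$. The three conditions give $s\gR f$ and $g\gJ f$. Choose $t$ with $st=f$ and $t=gt$. Then $ts$ is an idempotent of $gMg$, and $sts=s$. By (G1) we get $ts\gH g$, so $ts=g$. Hence $sg^\omega=s(ts)^\omega=(st)^\omega=f^\omega$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $n=|M|+1$.
\begin{enumerate}
\item $\mathcal F$ defines a partition of each word into blocks, coloured by their values, whose block word satisfies \textup{(R1)}.
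\item For any bound in place of $n$, $\FO$ defines a partition of each word satisfying \textup{(R1)} into blocks, coloured by their values, whose block word is reduced with the same bound.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Each heavy letter forms a block. For a position $x$ with a light letter, let
\[
\kappa(x)=(-\infty,x)\cup\{y\ge x\mid[x,y]\text{ is light}\}.
\]
Put two such positions in the same block if they have the same $\kappa$. The map $\kappa$ is monotone. If $x<y$ and $\kappa(x)=\kappa(y)$, then $[x,y]$ is light. Hence the blocks are intervals, and Lemma~\ref{lem:limit} computes their values.

Suppose that a light interval contains positions $x_1<\dots<x_k$ from distinct blocks. The set $\kappa(x_i)$ consists of $(-\infty,x_k]$ and those $y>x_k$ for which $\pi[x_i,x_k]\,\pi(x_k,y]$ is strictly above $J$. It therefore depends only on $\pi[x_i,x_k]$. So $k\le|M|$, which proves (R1).

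2. Call an interval \emph{pure} if it has the form $W^\eta$ for a set $W$ of non-empty light words. By (R1) these words have bounded length, and they are the runs of the interval. So purity is first-order expressible. Two pure intervals that intersect have the same set $W$, and their union is pure.

Take as blocks the maximal pure intervals and the remaining singletons. They are first-order definable, and the value of a pure block is determined by $W$. Condition (R1) is preserved. Pure blocks are heavy, so a pure interval of the block word would consist of singleton blocks. It would then be a pure interval of the original word, which is impossible.
\end{proof}

\subsection{When a reduced word falls}
In this subsection $J$ contains an idempotent $e$, which we choose scattered if possible, and $w$ is $n$-reduced. By (G4), $e$ is scattered exactly when $e^\omega e^\os\in J$. A factor is \emph{short} if it has fewer than $n$ letters.

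Let $u$ be a factor, and let $u'$ be its longest finite prefix with at most $n$ letters. Put
\[
\hd(u)=\begin{cases}\pi(u')&\text{if $u'=u$ or $u'$ has $n$ letters},\\ \pi(u')\,e^\os&\text{otherwise.}\end{cases}
\]
Define $\tl(u)$ dually, using a suffix and $e^\omega$.

Suppose that $e$ is scattered, so that the $\mathcal H$-classes of $J$ are singletons. If $\hd[x,\infty)\in J$, let $\lft(x)$ be the unique element that is $\mathcal R$-equivalent to $\hd[x,\infty)$ and $\mathcal L$-equivalent to $e$. Define $\rgt(x)$ dually. These partial maps are first-order definable.

\begin{lemma}\label{lem:ends}
The following statements and their duals hold.
\begin{enumerate}
\item Let $u$ be a non-empty factor without last position, none of whose proper prefixes falls. Then $\pi(u)\gL e^\omega$.
\item If a factor $u$ does not fall, then $\pi(u)\gR\hd(u)$.
\item Let $e$ be scattered, and let $u_q$ be a member of a dense factorization with value $a\in T_e$. If $u_q$ has a first position $x$, then $\lft(x)=ae$. Otherwise $ae=e$.
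\end{enumerate}
\end{lemma}
\begin{proof}
1. By Ramsey's theorem, $\pi(u)=sf^\omega$, where $s=sf$ is the value of a proper prefix and the idempotent $f$ is the value of a factor with at least $n$ letters. So $s,f\in J$ and $s\gL f$. Thus $sf^\omega\gL f^\omega\gL e^\omega$ by (G2).

2. The case $u'=u$ is trivial. If $u'$ has $n$ letters, then both $u'$ and $u$ have their value in $J$, and (G1) applies. Otherwise the rest of $u$ is non-empty and has no first position, and the dual of item 1 applies.

3. If $u_q$ is short, it is a run, and $\hd[x,\infty)=ae\gL e$. Otherwise $a\in J$, and $ae\gR a\gR\hd(u_q)$ by item 2. If $u_q$ has a first position $x$, then $\hd(u_q)=\hd[x,\infty)$. If it has none, then $\hd(u_q)=e$. Since $ae\gL e$, the claim follows in both cases.
\end{proof}

The \emph{framed value} of a finite non-empty interval $F$ is $\alpha\,\pi(F)\,\beta$. Here $\alpha=e^\omega$ if the prefix of $w$ before $F$ is non-empty and has no last position, and $\alpha=1$ otherwise. Dually, $\beta$ is $e^\os$ or $1$.

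A dense factorization $(u_q)$ \emph{exhibits} a family $(a_i)$ at $e$ if each of the following holds for a dense set of $q$:
\begin{itemize}
\item for $i\in I_L$: $u_q$ has a first position $x$, and $\lft(x)=a_i$;
\item for $i\in I_R$: $u_q$ has a last position $x$, and $\rgt(x)=a_i$;
\item for $i\in I_P$: $u_q$ is short and has value $a_i$.
\end{itemize}

\begin{proposition}\label{prop:fall}
The word $w$ does not fall if and only if the following conditions hold.
\begin{description}
\item[(F1)] The framed value of every non-empty interval with at most $2n$ letters is $\geJ e$.
\item[(F2)] If $e^\omega\notin J$, there is no infinite increasing sequence of positions. If $e^\os\notin J$, there is no infinite decreasing one. If $e^\omega e^\os\notin J$, there is no gap.
\item[(F3)] If $e$ is scattered, no dense factorization exhibits a critical family at $e$.
\end{description}
\end{proposition}
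\begin{proof}
Suppose that $w$ does not fall. By Lemma~\ref{lem:ends}, a non-empty prefix without last position has a value $\mathcal L$-equivalent to $e^\omega$, and dually for suffixes. This gives (F1) and (F2).

For (F3), take a dense factorization that exhibits a family. We may assume that it is homogeneous for the colouring by values, with set of values $D$. Its union is heavy and does not fall. So $D^\eta\in J$, and $D^\eta=e$ by (G4). By \eqref{eq:sh}, $D$ is a harmless subset of $T_e$. By Lemma~\ref{lem:ends}, all members of the family lie in $\overline D$. Hence the family is not critical.

Conversely, assume (F1)--(F3). We apply Lemma~\ref{lem:ind} to the set of non-empty intervals that do not fall. The colour of an interval is its value, together with the word it carries if it is short. Singletons do not fall, by (F1).

\smallskip\noindent\emph{Two consecutive intervals $u,v$.} By Lemma~\ref{lem:ends}, $\pi(uv)\gJ\tl(u)\hd(v)$. If the cut between $u$ and $v$ is a gap, this product is $e^\omega e^\os$, which is in $J$ by (F2). Otherwise it is a factor of the framed value of an interval with at most $2n$ letters, and (F1) applies.

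\smallskip\noindent\emph{An $\omega$-sequence.} No proper prefix of the union falls, by the previous case. So the value of the union is $\mathcal L$-equivalent to $e^\omega$, which is in $J$ by (F2). The case of an $\os$-sequence is dual.

\smallskip\noindent\emph{A homogeneous dense factorization $(u_q)$.} There is a gap, so $e$ is scattered by (F2). Let $D$ be the set of values of the $u_q$.

We first show that each $a=\pi(u_q)$ is in $T_e$. If $u_q$ is short, its framed value is $eae$, so $eae\in J$. Otherwise $a\in J$ and $ea\gR e\,\hd(u_q)$. The latter element is $e$ or a factor of a framed value covered by (F1). So $ea\in J$, dually $ae\in J$, and $eae\in J$ by (G1). In both cases $eae=e$, by (G1) and (G3).

Form a family whose point members are the values of the short $u_q$, and whose left and right members are the $ae$ and the $ea$ for $a\in D$. Suppose that it is not harmless, and prune it to a critical family. The members of that family still have these three forms, and none equals $e$. By homogeneity and Lemma~\ref{lem:ends}, $(u_q)$ exhibits it. This contradicts (F3).

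So the set $K$ of members of our family is harmless. If $u_q$ is not short, its value satisfies $a=(ae)e(ea)$ by Lemma~\ref{lem:harmless}. Hence $D\subseteq\overline K$, and $D$ is harmless. By (R2) some $u_q$ is heavy, so $D$ meets $J$. Lemma~\ref{lem:harmless} gives $D^\eta=e$, and the union does not fall.
\end{proof}

\subsection{Proof of the main lemma}
Let $\mathcal F=\FO[\Pri(M)]$. We define $\pi^{-1}(a)$ by downward induction on the $\mathcal J$-class $J$ of $a$. By Lemmas~\ref{lem:comp} and~\ref{lem:reduce}, it suffices to give a formula that is correct on $n$-reduced words $w$.

Suppose that $J$ has no idempotent. A word with at least $2n$ letters is a product of two heavy words, so it falls by (G1). Shorter words are handled in $\FO$. From now on, let $e\in J$ be as in Proposition~\ref{prop:fall}.

\smallskip\noindent\emph{Conditions \textup{(F1)} and \textup{(F2)}.} Condition (F1) is first-order. Condition (F2) is vacuous if $e$ is gap insensitive. Otherwise it says that $w$ is finite, well-ordered, reverse well-ordered or without gaps, according to whether $J$ contains neither of $e^\omega$ and $e^\os$, only the first, only the second, or both. In these four cases $e$ is a witness for $\Fin$, $\Ord$, $\Ord^*$ and $\Gap$ respectively. The quantifiers of that prime express the condition.

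\smallskip\noindent\emph{Condition \textup{(F3)}.} There are finitely many critical families at $e$, up to renaming of indices. Let $(a_i)_{i\in I}$ be one of them, of type $(l,r,p)$. Then $\Perf_{l,r,p}\in\Pri(M)$, and we use $I$ as its set of colours. Define a block family in $\FO$ as follows.
\begin{itemize}
\item Each short run of value $a_k$, with $k\in I_P$, is a block of colour $k$.
\item Every other position $x$ is a block of colour $(i,j)$. Here $i\in I_L$ and $j\in I_R$ are given by $\lft(x)=a_i$ and $\rgt(x)=a_j$, with $*$ when there is no such index.
\end{itemize}
A perfect factorization in the block word yields a dense factorization in $w$ that exhibits the family.

Conversely, suppose that $(u_q)$ exhibits the family. Each $u_q$ is a union of blocks. Let $x$ be the first position of some $u_q$, with $\lft(x)=a_i$ and $i\in I_L$. Then $x$ is not in a block of colour $k\in I_P$, as this would give $a_i=a_ke\in\overline{K_i}$. The dual holds for last positions. So $(u_q)$ induces a perfect factorization in the block word. Hence $\mathcal F$ expresses (F3).

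\smallskip\noindent\emph{Computing the value.} We can now test in $\mathcal F$ whether $\pi(w)\in J$: the word must be heavy and must not fall. In that case $\hd(w)$ and $\tl(w)$ give the $\mathcal R$- and $\mathcal L$-classes of $\pi(w)$ in $\FO$. This determines $\pi(w)$ if the $\mathcal H$-classes of $J$ are singletons.

Otherwise $w$ is finite, by (G3) and (F2). The Krohn--Rhodes theorem~\cite{KR65} states that $M$, as an ordinary monoid, divides a wreath product of flip-flops and of simple groups $G$ dividing $M$. On a finite word, the states of this cascade are definable one level at a time: in $\FO$ for a flip-flop, and with the quantifiers of $\widehat G\in\Pri(M)$ for a group. This computes $\pi(w)$ and proves Lemma~\ref{lem:main}.\qed

\subsection{A monoid evaluates its primes}
We prove Lemma~\ref{lem:extract}. Erasing the letter $1$ and detecting the letter $0$ are first-order tasks, so we consider words without these letters.

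\smallskip\noindent\emph{The primes $\Fin,\Ord,\Ord^*,\Gap$.} Let $e$ be a witness, with $\mathcal J$-class $J$. If $e^\omega\in J$, choose $y$ with $e^\omega y=e$; otherwise let $y=1$. Dually, choose $z$ with $ze^\os=e$, or let $z=1$.

Given an ordering, label each position by $e$. Multiply this label on the left by $y$ if the position is not first and has no predecessor. Multiply it on the right by $z$ if the position is not last and has no successor. The resulting word is $1$-reduced. If it satisfies (F2), all its framed values are $e$. Condition (F3) is vacuous. By Proposition~\ref{prop:fall}, the quantifiers of $M$ therefore express (F2). As above, this is one of the properties ``finite'', ``well-ordered'', ``reverse well-ordered'' and ``without gaps'', and it corresponds to the largest prime that $e$ witnesses.

With the help of $\FO$, each of these properties defines those below it. We saw in the introduction how to obtain well-orderings from orderings without gaps, and the reverse case is dual. A non-empty well-ordering is finite if and only if it has a maximum and each non-minimal point has a predecessor.

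Finally, each property suffices to evaluate its prime. For $\Gap$, a word has value $0$ if and only if its domain has a gap or its letters create one at a cut next to a position. The latter condition is first-order, and so is the computation of a non-zero value.

\smallskip\noindent\emph{The primes $\widehat G$.} Here $\Fin\in\Pri(M)$, so finiteness is definable. Write $G$ as a quotient of a subgroup $H$ of $M$. A finite word over $G$ is evaluated by lifting its letters to $H$.

\smallskip\noindent\emph{The primes $\Perf_{l,r,p}$.} Let $(a_i)_{i\in I}$ be a critical family at $e$ of this type, with $I$ as the set of colours. Put $a_*=e$. We must detect whether a word $w$ over $\Perf_{l,r,p}$ has a perfect factorization, since the rest of the evaluation is first-order.

Apply Lemma~\ref{lem:reduce}.2 to the $\mathcal J$-class of pairs of $\Perf_{l,r,p}$, with bound $2$, and test again for the letter $0$. We may thus assume that $w$ has no factor $W^\eta$ with $W\subseteq I_P$. Relabel $w$ into a word $w'$ over $M$, as follows.
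\begin{itemize}
\item A point colour $k$ becomes $a_k$ if its position has neither a predecessor nor a successor, and $e$ otherwise.
\item In a pair $(i,j)$, first replace $i$ by $*$ if the position has a predecessor, and $j$ by $*$ if it has a successor. The pair then becomes $a_iea_j$.
\end{itemize}
Every factor of $w'$ with at least two letters contains a letter $\leJ e$. Otherwise it would come from a dense ordering of point colours, which contains some $W^\eta$. So $w'$ is $2$-reduced for the $\mathcal J$-class of $e$. Every finite non-empty interval has a value $a_k$ or $a_iea_j$, which lies in $T_e$, so (F1) holds. Condition (F2) is vacuous. If $x$ is the first position of a member of a dense factorization, then $\lft(x)=w'(x)e$, and dually.

If $w$ has a perfect factorization, then this factorization exhibits $(a_i)$ in $w'$, and $w'$ falls. Suppose that $w$ has none, and let $(u_q)$ be a dense factorization that exhibits some family in $w'$. Since $(u_q)$ is not perfect in $w$, the condition for some colour $i\in I$ fails throughout an open interval of indices. For $q$ in this interval, the following elements all lie in $\overline{K_i}$, whenever they are defined: $\lft$ of the first position of $u_q$, $\rgt$ of its last position, and its value if it is a singleton. Hence the exhibited family is harmless. So (F3) holds and $w'$ does not fall.

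Thus $w$ has a perfect factorization if and only if $w'$ falls, which the quantifiers of $M$ can test. This proves Lemma~\ref{lem:extract} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{The lattice of logics}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The syntactic monoids of the languages $\pi^{-1}(a)\subseteq M^\cw$ divide $M$, and $M$ divides their product. So Theorem~\ref{thm:main} and Lemma~\ref{lem:div} give, for every monoid $M$,
\[
M\in\langle\V\rangle\iff\Pri(M)\subseteq\Pri(\V)\iff\FO[\V]\text{ evaluates }M .
\]
By Lemma~\ref{lem:self}, $\Pri(\Pi)=\Pi$ for every downward closed set $\Pi$. Items 1 and 2 follow. Item 3 holds because the syntactic monoid and the sets $\Pri(M)$ are computable.

For item 4, we translate the properties used in \cite{CS15,CS25}.
\begin{center}
\begin{tabular}{lll}
&Property of $M$&Primes absent from $\Pri(M)$\\\hline
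(a)&$M$ is aperiodic&all $\widehat G$\\
(b)&every idempotent is gap insensitive&$\Fin$\\
(c)&every $e=e^\omega$ and every $e=e^\os$ is gap insensitive&$\Ord$, $\Ord^*$\\
(d)&every scattered idempotent satisfies $e=\{e\}^\eta$&$\Perf_{0,0,0}$\\
(e)&if $e=\{e\}^\eta$, every subset of $T_e$ is harmless&all other $\Perf_{l,r,p}$
\end{tabular}
\end{center}
Lines (a), (b) and (d) hold by definition, and line (c) follows from (G3) and (G4). For line (e), note that $e=\{e\}^\eta$ means that $\emptyset$ is harmless. This holds whenever there is a non-empty critical family at $e$. Conversely, when it holds, a set that is not harmless can be viewed as a family of point members and pruned to a non-empty critical family.

Colcombet and Sreejith~\cite{CS15}, \cite[Theorem in Section~1]{CS25}, characterize their five logics, in the order of item 4, by the following properties of the syntactic monoid: (a,b,d,e), (c,d,e), (a,d,e), (d,e) and (e). Since $\Pri(M)$ is downward closed, these conditions give the first five lines of the table in item 4. The last line is Theorem~\ref{thm:main} for the class of all primes.
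\end{proof}

\section{Conclusion}
We have determined the primes of finite $\cw$-monoids and shown that they control definability with monoid quantifiers over countable words. Besides the simple groups, there are four primes that come from limits and one family that comes from shuffles. Two questions remain. One is to find an explicit basis for the position-wise block product of~\cite{ASS19}. The other is to find operators on languages, in the style of~\cite{CS25}, that correspond to the individual primes $\Perf_{l,r,p}$.

\end{document}
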